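\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[defn]{Question}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\rtt}{\mathbf{0}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The frog model on graphs without non-amenable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model with i.i.d.\ $\Poiss(\lambda)$ sleeping particles on an arbitrary infinite connected graph of bounded degree. We prove that almost surely either every vertex is visited, or a non-amenable subgraph runs along the boundary of the visited set. The expansion of this subgraph is bounded below in terms of $\lambda$ and the maximum degree alone. The model is therefore recurrent for every $\lambda>0$ on every bounded-degree graph without a non-amenable subgraph, and in particular on every such graph of subexponential growth. No symmetry is assumed. As an application, we show that a tree on which random walk has positive speed need not have a transient regime, which answers a question of Michelen and Rosenberg.
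\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph with vertex set $V$ and root $\rtt$. In the frog model with density $\lambda$, one awake particle, or frog, is placed at $\rtt$, and independent $\Poiss(\lambda)$ numbers of sleeping frogs are placed at the other vertices. Awake frogs perform independent simple random walks, and a sleeping frog wakes when its vertex is visited. The model is \emph{recurrent} if almost surely infinitely many frogs visit the root, and \emph{transient} if almost surely only finitely many do.

On $\mathbb{Z}^d$ the model is recurrent at every positive density \cite{TW,AMPR,popov}. On regular trees, Hoffman, Johnson and Junge \cite{HJJ1,HJJ2} discovered a transient regime at low density and a recurrent regime at high density. Michelen and Rosenberg proved that both regimes exist on a large class of Galton--Watson trees \cite{MRGW} and on all non-amenable trees of bounded degree \cite{MR}. They also showed that every non-amenable graph of bounded degree has a transient regime; see the related conjecture of Hermon \cite{hermon}. M\"uller and Wiegel \cite{MW} found transient regimes on some Galton--Watson trees that are amenable. Zero-one laws are proved in \cite{KZ}, and frogs with finite lifetimes on transitive graphs are studied in \cite{ARHS}.

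It is thus natural to ask how much non-amenability a transient regime really requires. Michelen and Rosenberg \cite[Question 4.3]{MR} asked whether their hypothesis can be weakened, and specifically whether positive speed of the random walk suffices on trees. One has to understand which graphs are recurrent at \emph{every} density, and the proofs of this for $\mathbb{Z}^d$ depend on precise information about its random walk. In this paper we give a geometric condition that applies to all graphs of bounded degree.

\subsection{Results}

For a graph $H$ with at least one vertex, let $\Phi(H)=\inf|\partial F|/|F|$. Here $F$ ranges over finite nonempty sets of vertices, and $\partial F$ is the set of edges of $H$ with exactly one endpoint in $F$. A graph $H$ of bounded degree is \emph{non-amenable} if $\Phi(H)>0$.

\begin{theorem}\label{th:main}
For every $\Delta\ge2$ and $\lambda>0$ there are $h>0$ and $L<\infty$ with the following property. For the frog model with density $\lambda$ on any infinite connected graph $G$ with degrees at most $\Delta$, almost surely one of the following holds.
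\begin{enumerate}[(i)]
\item Every vertex is visited, and infinitely many frogs visit the root.
\item $G$ has a subgraph $H$ with $\Phi(H)\ge h$, each of whose vertices is within distance $L$ of both a visited and an unvisited vertex.
\end{enumerate}
In particular, the model is recurrent if $\Phi(H)<h$ for all subgraphs $H$ of $G$.
\end{theorem}

So a transient regime, which is implied by non-amenability, in turn implies the presence of a non-amenable subgraph. This gives an exact description of the graphs on which recurrence at all densities is hereditary.

\begin{cor}\label{cor:iff}
For an infinite connected graph $G$ of bounded degree, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has no non-amenable subgraph.
\item On every infinite connected subgraph of $G$, the frog model is recurrent for every $\lambda>0$.
\end{enumerate}
\end{cor}

Write $B_r$ for the ball of radius $r$ about the root. A rooted tree is \emph{spherically symmetric} if the degree of a vertex depends only on its depth.

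\begin{cor}\label{cor:classes}
Let $G$ be an infinite connected graph of bounded degree. The frog model on $G$ is recurrent for every $\lambda>0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\liminf_{r\to\infty}|B_r|^{1/r}=1$;
\item $G$ is a tree with branching number $1$;
\item $G$ is an amenable spherically symmetric tree.
\end{enumerate}
The same holds for any independent numbers $\eta_v$ of sleeping frogs with $\inf_{v\neq\rtt}\Prob(\eta_v\ge1)>0$.
\end{cor}

Case (a) includes, for example, every infinite connected subgraph of $\mathbb{Z}^d$. Case (c) and \cite{MR} together show that a spherically symmetric tree of bounded degree has a transient regime if and only if it is non-amenable. They also lead to a negative answer to the question above.

\begin{theorem}\label{th:speed}
There is a tree with maximum degree $3$ on which simple random walk has speed $1/3$ almost surely, and on which the frog model is recurrent for every $\lambda>0$.
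\end{theorem}

The absence of non-amenable subgraphs is not necessary for recurrence at all densities on a single graph; see Lemma \ref{lem:rays}.

\subsection{Sketch of the proof}

No frog that starts at a visited vertex ever reaches an unvisited one. We show by a Peierls argument that an interface with this property is very unlikely unless it expands.

\begin{enumerate}
\item We cut $G$ into connected cells with between $K$ and $K^3$ vertices. The \emph{frontier} consists of the fully visited cells near unvisited vertices, together with the cells through which awake frogs run thin strands.

\item Suppose a finite piece of the frontier has very small boundary within the frontier. We describe it by $n$ disjoint blocks, each with at least $K$ visited vertices. The blocks are located by following edges and frog paths, so there are effectively only $K^{Cn}$ descriptions.

\item Each description forbids a set of frog paths: those that would start on the visited side, and then either hit an unvisited vertex or create a new block. A Poincar\'e inequality and time reversal show that the expected number of such frogs is at least $\lambda Kn/4$ (Proposition \ref{pr:cross}).

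\item For large $K$, the probability $e^{-\lambda Kn/4}$ beats the count $K^{Cn}$. If $G$ has no expanding subgraph, then every frontier cell lies in a piece as in step 2. It follows that the frontier at scale $K^4$ has only finite components.

\item Finite components have no boundary, so step 4 can be repeated at larger and larger scales. In the limit there is no frontier.
\end{enumerate}

Time reversal of Poisson frogs is a familiar tool; see for instance \cite{BFHM}. The facts about networks that we use are in \cite[Chapter 2]{LP}.

\subsection{Description of graphs without expanding subgraphs}

The geometric hypothesis enters through the following lemma. It is a version of Vir\'ag's theorem \cite{virag} that graphs with anchored expansion contain non-amenable subgraphs.

\begin{lemma}\label{lem:peel}
Let $\cF$ be a countable, locally finite graph, and suppose every nonempty induced subgraph has $\Phi<\varepsilon$. Then every finite set $Z$ of vertices is contained in a finite set $\cS$ such that $|\partial\cS|\le\varepsilon|\cS|$ and every component of $\cS$ meets $Z$.
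\end{lemma}

\begin{proof}
By transfinite induction, partition the vertices into a well-ordered family of finite nonempty sets $F_\alpha$, each joined to the later sets by fewer than $\varepsilon|F_\alpha|$ edges. At each stage we may replace $F_\alpha$ by one of its components, so we take these sets to be connected. Draw an arrow from each set to every earlier set adjacent to it. Let $\cS$ be the union of the sets that can be reached along arrows from a set meeting $Z$. Out-degrees are finite and there is no infinite directed path, so $\cS$ is finite by K\"onig's lemma. Every edge leaving $\cS$ goes from some $F_\alpha\subset\cS$ to a later set, which gives the bound on $|\partial\cS|$.
\end{proof}

\section{Recurrence}

In this section we prove Theorem \ref{th:main}. We sample the trajectories of all frogs in advance, and call a frog \emph{awake} if it is eventually woken. Thus every frog starting at a visited vertex is awake, and every vertex on the trajectory of an awake frog is visited. We condition on the trajectory of the initial frog, which has infinite range. The other trajectories form a Poisson process with intensity $\lambda\sum_{z\ne\rtt}\Prob_z$, where $\Prob_z$ is the law of simple random walk $(S_t)$ from $z$.

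We work at a sequence of scales $j=0,1,2,\dots$, with parameters
\[
K_{j+1}=K_j^4,\qquad R_j=K_j^{21},\qquad \varepsilon_j=K_j^{-25}\Delta^{-K_j-1}.
\]
Here $K_0$ is a large integer depending only on $\Delta$ and $\lambda$, and we use without comment inequalities that hold once $K_0$ is large. When $j$ is fixed we write $K=K_j$ and $R=R_j$. The letter $C$ denotes absolute constants.

\subsection{Cells and the frontier}

\begin{lemma}\label{lem:cells}
There are partitions of $V$ into connected sets, called $j$-cells, such that each $j$-cell has between $K_j$ and $K_j^3/\Delta$ vertices and each $(j+1)$-cell is a union of $j$-cells.
\end{lemma}

\begin{proof}
Start from the partition into singletons. To construct the $j$-cells, note that the cells of the previous partition have at most $K$ vertices. Choose a maximal family of disjoint connected unions of these old cells, each union having between $K$ and $2K$ vertices. By maximality, every component of the remaining set has fewer than $K$ vertices. Attach each such component to an adjacent member of the family. The resulting sets have at most $2K+2\Delta K^2\le K^3/\Delta$ vertices.
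\end{proof}

Two cells are adjacent if an edge of $G$ joins them, so a $j$-cell is adjacent to at most $K^3$ others. The \emph{root cell} is the one containing $\rtt$.

The \emph{$j$-path} of a frog is its trajectory stopped at the first time $t\ge R$ by which it has visited at least $K$ distinct vertices. Its range has between $K$ and $R+1$ vertices, and it is an initial segment of the $(j+1)$-path. If it lasts until a time $t>R$, then $S_0,\dots,S_t$ take at most $K$ values. Lemma \ref{lem:walk} therefore gives, for each $x\in V$,
\begin{equation}\label{eq:intensity}
\sum_{z\in V}\Prob_z(\text{the $j$-path visits }x)\le\Delta(R+1)+\Delta^2(K+1)^3\le2\Delta R.
\end{equation}

Let $\cG_j$ be the graph whose vertices are the $j$-cells and all the frogs, awake or not. Adjacent cells are joined, and each frog is joined to the cells that its $j$-path meets. We map $\cG_j$ to $\cG_{j+1}$ by sending each frog to itself and each cell to the cell containing it. This map does not increase distances.

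\begin{defn}
Fix a scale $j$.
\begin{itemize}
\item A cell has \emph{level} $0$ if it contains an unvisited vertex. The level of any other cell is the least number of steps between adjacent cells needed to reach level $0$. The level of a vertex is that of its cell.
\item A \emph{strand} is a set of exactly $K$ vertices, all of level $0$, which is the range of a segment of the $j$-path of an awake frog. We say that this frog \emph{carries} the strand.
\item A \emph{frontier cell} is a cell that has level $1$ or $2$, or that meets a strand.
\item $\cF_j$ is the graph on the frontier cells in which two cells are joined if their distance in $\cG_j$ is at most $4$.
\item Scale $j$ is \emph{tame} if every nonempty induced subgraph of $\cF_j$ has $\Phi<\varepsilon_j$.
\end{itemize}
\end{defn}

Any two vertices of $G$ lying in cells adjacent in $\cF_j$ are within distance $K^{22}$, so $\cF_j$ has bounded degree. If all components of $\cF_j$ are finite, then scale $j$ is tame.

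\begin{lemma}\label{lem:find}
\begin{enumerate}[(a)]
\item Let $D\subset V$ be connected and contain an unvisited vertex. If $D$ also contains a $j$-cell of positive level, or the $j$-path of an awake frog, then $D$ meets a frontier $j$-cell.
\item Every frontier $(j+1)$-cell is within distance $2$ in $\cG_{j+1}$ of a cell that contains a frontier $j$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ has a vertex of positive level, then by connectedness it has one of level $1$. Otherwise the first $K$ distinct vertices of the $j$-path form a strand.

(b) If the cell has level $1$ or $2$, apply (a) to its union with a chain of at most two more $(j+1)$-cells leading to level $0$. If it meets a strand, apply (a) to its union with the $(j+1)$-path of a frog carrying that strand.
\end{proof}

\subsection{Crossing paths}

The next definition is deterministic. In the application, $W$ will be visited, $Y$ will be unvisited, $I$ will mark the inner side of the frontier, and $U$ will be a small set near which we have no information.

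\begin{defn}
A \emph{pattern} of size $n\ge1$ at scale $j$ consists of:
\begin{itemize}
\item disjoint sets $b_1,\dots,b_n\subset V$, called \emph{blocks}, with $K\le|b_i|\le K^3$ and with union $W$;
\item connected sets $D_i\supset b_i$ with $|D_i|\le3K^3$ and with union $X$, such that no vertex lies in more than $2K^6$ of them;
\item vertices $y_i\in D_i$, forming a set $Y$;
\item a set $I\subset W$, and a set $U\subset V$ with $|U|\le nK^{-21}$.
\end{itemize}
Consider a finite path that meets $X$. It \emph{starts inside} if it starts in $W$ or if its first vertex in $X$ lies in $I$. It \emph{ends outside} if it visits $Y$, or if its last vertex in $X$ is not in $I$ and is followed by at least $K$ distinct vertices. A frog other than the initial one \emph{crosses} the pattern if some initial segment of its trajectory, of length at most $R$, starts inside, ends outside and avoids $U$.
\end{defn}

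\begin{prop}\label{pr:cross}
For every pattern of size $n$ at scale $j$, the number of frogs that cross it is Poisson with mean at least $\lambda Kn/4$.
\end{prop}

\begin{proof}
Let $\kappa=K^{-20}$. Let $\zeta$ be independent of the walk, with $\Prob(\zeta=t)=\kappa(1-\kappa)^t$ for $t\ge0$, and let $\gamma=(S_0,\dots,S_\zeta)$. Set
\[
m=\sum_{z\in V}\Prob_z(\gamma\text{ starts inside and ends outside}).
\]
By Lemma \ref{lem:walk}(a) and $\E(\zeta+1)=1/\kappa$, we have $m\le\Delta|X|/\kappa<\infty$. We first show that $m\ge Kn/3$.

For $x\in X$, let $f(x)=\Prob_x(\gamma\text{ ends outside})$ and $g(x)=1-f(x)$. Then $g=0$ on $Y$. For $x,x'\in X$, define
\begin{align*}
c(x,x')&=\deg(x)\,\Prob_x(\gamma\text{ returns to $X$, and first does so at }x'),\\
k(x)&=\deg(x)\,\Prob_x(\gamma\text{ does not return to }X).
\end{align*}
By reversibility $c$ is symmetric, and $c(x,x')\ge1/2$ if $x$ and $x'$ are neighbours. Write $k=k_++k_-$. Here $k_+=0$ on $I$, while for $x\notin I$ the term $k_+(x)$ is the contribution of the paths with at least $K$ distinct vertices after time $0$.

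For $x\in X\setminus Y$, the Markov property gives $\deg(x)f(x)=\sum_{x'}c(x,x')f(x')+k_+(x)$. Since $\deg(x)=\sum_{x'}c(x,x')+k(x)$, this is the same as
\[
\sum_{x'\in X}c(x,x')\big(g(x)-g(x')\big)=k_-(x)f(x)-k_+(x)g(x).
\]
Multiply by $g(x)$ and sum over $x\in X$, recalling that $g$ vanishes on $Y$. We obtain
\begin{equation}\label{eq:energy}
\mathcal{E}(g):=\frac12\sum_{x,x'\in X}c(x,x')\big(g(x)-g(x')\big)^2\le\sum_{x\in X}k_-(x)f(x).
\end{equation}

We bound the right side separately off $I$ and on $I$. If $x\notin I$, a path contributing to $k_-(x)$ is killed before it sees $K$ distinct vertices after time $0$. By Lemma \ref{lem:walk}(b), $k_-(x)\le\Delta\kappa\cdot\Delta K^3\le\kappa K^4$. If $x\in I$, we reverse the paths contributing to $k_-(x)=k(x)$. The reversed paths are killed exactly at their first visit to $X$, so
\[
k_-(x)=\kappa\sum_{z\in V}\deg(z)\,\Prob_z(\text{the first vertex of $\gamma$ in $X$ is }x).
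\]
By the Markov property, it follows that $\sum_{x\in I}k_-(x)f(x)\le\kappa\Delta m$. As $|X|\le3K^3n$, inequality \eqref{eq:energy} becomes
\begin{equation}\label{eq:upper}
\mathcal{E}(g)\le\kappa\,(\Delta m+3K^7n).
\end{equation}

Next, each $x\in b_i$ is joined to $y_i$ by a path in $D_i$. By the Cauchy--Schwarz inequality, $g(x)^2$ is at most $3K^3$ times the sum of $(g(u)-g(v))^2$ over the edges $uv$ inside $D_i$. Sum over $x\in b_i$ and over $i$, and use the bound on the overlap of the $D_i$. Together with \eqref{eq:upper}, this gives
\[
\sum_{x\in W}g(x)^2\le K^3\cdot3K^3\cdot2K^6\cdot2\,\mathcal{E}(g)\le12\Delta K^{-8}m+36n/K.
\]
Every path starting in $W$ starts inside, and $f\ge(1-g^2)/2$. Hence
\[
2m\ge2\sum_{x\in W}f(x)\ge Kn-12\Delta K^{-8}m-36n/K,
\]
which yields $m\ge Kn/3$.

Finally we discard three kinds of paths, using Lemma \ref{lem:walk}(a). Those that meet $U$ contribute at most $\Delta|U|/\kappa\le n$ to $m$. Those with $\zeta>R$ contribute at most
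\[
\Delta|X|\,\E[\zeta+1;\,\zeta>R]\le3\Delta K^3n\,(R+1+1/\kappa)\,e^{-K}\le n.
\]
Those starting at $\rtt$ contribute at most $1$. What remains is at least $Kn/3-3n\ge Kn/4$. Multiplying by $\lambda$ gives a lower bound for the intensity of crossing frogs.
\end{proof}

\subsection{Counting patterns}

Let $\cT$ be a finite subtree of $\cG_{j+1}$. A pattern of size $n$ at scale $j$ is \emph{supported} on $\cT$ if the following conditions hold.
\begin{itemize}
\item Each block is either a $j$-cell contained in a cell of $\cT$, or a set of $K$ vertices which is the range of a segment of the $j$-path of a frog of $\cT$.
\item Each $D_i$ is the union of $b_i$ and at most two $j$-cells, and $I$ is a union of blocks.
\item $U$ is the union of at most $n$ $j$-cells, each contained in a cell of $\cT$.
\end{itemize}
Let $\cA_j(n,r)$ be the event that some pattern of size $n$ at scale $j$ is crossed by no frog and is supported on a subtree of $\cG_{j+1}$ that contains the root cell and has at most $40n+r$ vertices.

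\begin{lemma}\label{lem:count}
Almost surely, for every integer $r\ge0$, the event $\cA_j(n,r)$ occurs for only finitely many pairs $(j,n)$.
\end{lemma}

\begin{proof}
Give each possible $(j+1)$-path a weight equal to its Poisson intensity. Give the $(j+1)$-cells and the path of the initial frog weight $1$. By \eqref{eq:intensity}, the paths meeting a given cell and the cells adjacent to it have total weight at most $K_{j+1}^{25}=K^{100}$. The same bound holds for the cells meeting a given path. There are at most $4^s$ rooted plane trees with $s$ vertices. Assign cells and paths to the vertices of such a tree, beginning with the root cell and respecting adjacency, and weight the assignment by the product of the weights used. The total weight of all trees and assignments is then at most $(4K^{100})^s$.

Fix one assignment, and consider the patterns supported on it. A $(j+1)$-cell contains at most $K^{12}$ $j$-cells. A $j$-path has at most $R+1$ different segment ranges of size $K$: if it continues past time $R$, its whole range has size $K$. Since $D_i$ is connected, there are at most $sK^C$ possibilities for a block together with its set $D_i$, its vertex $y_i$, and whether it belongs to $I$. There are at most $sK^{12}$ possibilities for each cell in $U$. Using $\binom{sN}{k}\le e^sN^k$, we find at most $e^{2s}K^{Cn}$ patterns, up to relabelling of the blocks.

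Whether a frog crosses a pattern is determined by its $(j+1)$-path. The multivariate Mecke formula \cite[Theorem 4.4]{LastPenrose} therefore applies as follows. The expected number of ways to realize a given assignment by distinct frogs, with no frog crossing a given pattern, is at most the weight of the assignment times the probability that no frog crosses that pattern. By Proposition \ref{pr:cross},
\[
\Prob\big(\cA_j(n,r)\big)\le\sum_{s\le40n+r}(4e^2K^{100})^sK^{Cn}e^{-\lambda Kn/4}\le K_j^{Cr}e^{-\lambda K_jn/8}.
\]
For each $r$ this is summable over $j\ge0$ and $n\ge1$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of recurrence}

The next proposition is deterministic. It turns frontier cells at a tame scale into an uncrossed pattern.

\begin{prop}\label{pr:pattern}
Suppose scale $j$ is tame. Let $z_1,\dots,z_q$ be frontier $j$-cells, where $q\ge1$, and let $\bar z_1,\dots,\bar z_q$ be their images in $\cG_{j+1}$. Suppose that these images are at mutual distances greater than $6$, that each $\bar z_i$ with $i\ge2$ is within distance $18$ of an earlier one, and that $\bar z_1$ is within distance $r$ of the root cell. Then $\cA_j(n,r)$ occurs for some $n\ge q$.
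\end{prop}

\begin{proof}
By Lemma \ref{lem:peel}, there is a finite set $\cS$ of frontier cells containing $z_1,\dots,z_q$, such that $|\partial\cS|\le\varepsilon_j|\cS|$ in $\cF_j$ and every component of $\cS$ contains some $z_i$. Let $\cS^+$ be the set of frontier cells outside $\cS$ that are adjacent to $\cS$ in $\cF_j$.

As blocks, take all cells of $\cS$ of level $1$ or $2$, together with a maximal disjoint family among the strands that meet a cell of $\cS$. These sets are disjoint and all their vertices are visited. Let $n$ be their number. If $b_i$ is a cell, form $D_i$ by adding a shortest chain of cells leading to level $0$. If $b_i$ is a strand, form $D_i$ by adding one cell that it meets. In both cases, let $y_i$ be an unvisited vertex of $D_i$. Let $I$ be the union of the blocks of level $2$, and let $U$ be the union of the cells in $\cS^+$.

\medskip\noindent
{\bf Claim 1:} These sets form a pattern.

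\medskip\noindent
{\sc Proof of Claim 1:} A vertex of a cell $z$ belongs to $D_i$ only if $b_i$ is a cell within two steps of $z$ or a strand meeting $z$. There are at most $1+K^3+K^6+K^3\le2K^6$ such blocks. By maximality, each cell of $\cS$ of level $0$ meets a strand that intersects a block. It therefore contains one of the at most $K\Delta^{K+1}$ vertices within distance $K$ of that block. Thus $|\cS|\le nK\Delta^{K+1}$, so $|\cS^+|\le nK^{-24}$ and $|U|\le nK^{-21}$. \hfill$\blacksquare$

\medskip\noindent
{\bf Claim 2:} No frog crosses this pattern.

\medskip\noindent
{\sc Proof of Claim 2:} Suppose that $\gamma$ is an initial segment of a frog's trajectory that witnesses a crossing. Every cell meeting $X$ is within distance $2$ of $\cS$ in $\cG_j$. Since $\gamma$ meets $X$, every cell that it meets is within distance $4$ of $\cS$. Since $\gamma$ avoids $U$, every frontier cell that it meets belongs to $\cS$. In particular,
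\begin{equation}\label{eq:seen}
\text{every vertex of $\gamma$ of level $1$ or $2$ lies in $X$.}
\end{equation}
Levels change by at most $1$ at each step of $\gamma$. The vertices of $I$ have level $2$, and those of $X\setminus I$ have level at most $1$.

We first check that the frog is awake. This is clear if $\gamma$ starts in $W$. Otherwise its first vertex in $X$ has level $2$, so by \eqref{eq:seen} no earlier vertex has level $1$. The starting vertex then has level at least $2$, and hence is visited.

An awake frog cannot visit $Y$. So the last vertex of $\gamma$ in $X$ has level at most $1$ and is followed by at least $K$ distinct vertices. By \eqref{eq:seen}, all these later vertices have level $0$. They therefore contain a strand that is disjoint from $X$. The cells meeting this strand are frontier cells met by $\gamma$, so they belong to $\cS$. This contradicts the maximality of the family of strands. \hfill$\blacksquare$

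\medskip
It remains to find a supporting tree. Give each block a \emph{home} in $\cG_j$: the block itself if it is a cell, and a frog carrying it if it is a strand. Each home is within distance $1$ of $\cS$. Each cell of $\cS$ is within distance $3$ of a home, because a cell of level $0$ meets a strand that intersects a block. Since the $\bar z_i$ are at mutual distances greater than $6$, the cells $z_i$ are near different homes. Hence $n\ge q$.

Homes near two cells that are adjacent in $\cF_j$ are within distance $3+4+3$. Every component of $\cS$ contains some $z_i$. It follows that the images of all the homes in $\cG_{j+1}$ can be linked to each other by steps of length at most $3+18+3=24$. The root cell is within distance $r+3$ of one of them, and the image of each cell of $\cS^+$ is within distance $7$ of one of them. All these vertices therefore lie in a subtree of $\cG_{j+1}$ with at most $1+(r+3)+24n+7n\le40n+r$ vertices. The pattern is supported on this subtree.
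\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work on the almost sure event of Lemma \ref{lem:count}.

Suppose first that scale $0$ is not tame. Then some set of frontier cells induces a subgraph of $\cF_0$ with $\Phi\ge\varepsilon_0$. Choose one vertex in each of these cells, and apply Lemma \ref{lem:transfer} with $\ell=K_0^{22}$. We get a subgraph $H$ of $G$ with $\Phi(H)\ge h$, where $h>0$ depends only on $\Delta$ and $K_0$. Every vertex of $H$ is within distance $\ell$ of a frontier cell. A frontier cell contains a visited vertex and is at most two cells away from an unvisited one. So alternative (ii) holds with $L=2\ell$.

Now suppose that scale $0$ is tame. We show by induction that all scales are tame. Assume that scale $j$ is tame and that $\cF_{j+1}$ has an infinite component. Choose cells $a_1,a_2,\dots$ in that component whose mutual distances in $\cG_{j+1}$ exceed $10$, with each $a_i$, $i\ge2$, within distance $14$ of an earlier one. To find $a_i$, follow an infinite self-avoiding path in $\cF_{j+1}$ from $a_1$ until it is first at distance greater than $10$ from all of $a_1,\dots,a_{i-1}$. By Lemma \ref{lem:find}(b), there are frontier $j$-cells $z_i$ whose images are within distance $2$ of $a_i$. Proposition \ref{pr:pattern} applies to $z_1,\dots,z_q$ for every $q$, with the same $r$. So $\cA_j(n,r)$ occurs for infinitely many $n$, which is a contradiction. Thus all components of $\cF_{j+1}$ are finite, and scale $j+1$ is tame.

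Suppose that some vertex $y$ is unvisited, and let $r$ be its distance from $\rtt$ plus $2$. For each $j$, apply Lemma \ref{lem:find}(a) to the union of a geodesic from $\rtt$ to $y$ and the $j$-path of the initial frog. This gives a frontier $j$-cell within distance $r$ of the root cell in $\cG_j$. By Proposition \ref{pr:pattern} with $q=1$, for every $j$ there is an $n$ such that $\cA_j(n,r)$ occurs. This is again a contradiction, so every vertex is visited.

It remains to check that almost surely infinitely many trajectories hit $\rtt$, that is, that $\sum_z\Prob_z(\text{hit }\rtt)=\infty$. If the walk is recurrent, every term is $1$. Otherwise let $\mathsf{G}$ be the Green function. The term at $z$ equals $\mathsf{G}(z,\rtt)/\mathsf{G}(\rtt,\rtt)\ge\mathsf{G}(\rtt,z)/(\Delta\mathsf{G}(\rtt,\rtt))$, and $\sum_z\mathsf{G}(\rtt,z)=\infty$. Hence alternative (i) holds.
\end{proof}

\section{Transient regimes}

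We now deduce the corollaries, using three published results.
\begin{itemize}
\item On a connected non-amenable graph of bounded degree, the frog model is transient for all sufficiently small $\lambda$ \cite[Theorem 3.2]{MR}.
\item An infinite rooted tree of bounded degree is non-amenable if and only if its finite bushes have bounded size and the paths of degree-two vertices in its backbone have bounded length \cite[Lemma 1.2]{MR}. The backbone is the union of the infinite non-backtracking paths from the root.
\item Let $(\eta'_v)$ and $(\eta_v)$ be two families of independent frog counts with $\E t^{\eta_v}\le\E t^{\eta'_v}$ for all $v$ and all $t\in(0,1)$. If the model with counts $\eta'$ is recurrent, then so is the model with counts $\eta$. This is a case of the comparison theorem of Johnson and Junge \cite{JJ}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Property (i) passes to subgraphs, so it implies (ii) by Theorem \ref{th:main}. If (i) fails, any component of a non-amenable subgraph is infinite and non-amenable. It has a transient regime, so (ii) fails.
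\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Suppose that $H$ is a connected non-amenable subgraph of $G$. We show that each of (a), (b) and (c) is then impossible.

The balls of $H$ grow by a factor of at least $1+\Phi(H)/\Delta$ at each step, which rules out (a). If $G$ is a tree, then $H$ contains a binary tree with each edge subdivided a bounded number of times. Such a tree has branching number greater than $1$, which rules out (b). In case (c), the tree has no bushes, so there are arbitrarily long runs of consecutive depths at which all vertices have one child. The subgraph $H$ contains an infinite path directed away from the root, and this path contains arbitrarily long stretches of vertices of degree $2$ in $G$. Hence $\Phi(H)=0$, a contradiction.

For the last assertion, let $p=\inf_{v\ne\rtt}\Prob(\eta_v\ge1)$. Then $\E t^{\eta_v}\le1-p(1-t)\le e^{-p(1-t)}$, so we may compare with $\Poiss(p)$ counts.
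\end{proof}

\section{Examples and open questions}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{th:speed}]
Let $T$ be the spherically symmetric tree in which a vertex at depth $n$ has one child if $k^4\le n<k^4+k$ for some integer $k\ge1$, and two children otherwise. Call these $k$ depths the $k$th run. The tree is amenable, so by Corollary \ref{cor:classes}(c) the frog model is recurrent for every $\lambda>0$.

Let $c_n$ be the number of edges between depths $n$ and $n+1$. The depth $|S_t|$ of the walk is a birth-and-death chain with conductances $c_n$. For $n$ in the $k$th run, the expected number of visits to depth $n$ is at most
\[
(c_{n-1}+c_n)\sum_{i\ge n}\frac1{c_i}\le2\sum_{s\ge0}(k+s+1)2^{-s}=O(k),
\]
because at most $k+s+1$ indices $i\ge n$ have $c_i=2^sc_n$. In particular the walk is transient, and the total time $\tau_k$ spent in the $k$th run has mean $O(k^2)$. So $\sum_k\tau_k/k^4<\infty$ almost surely, and Kronecker's lemma gives $\sum_{i\le k}\tau_i=o(k^4)$.

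By time $t$ the walk has reached only runs with $k^4\le t$. It therefore spends all but $o(t)$ of its first $t$ steps at vertices of degree $3$, where the drift of $|S_t|$ is $1/3$. The strong law for martingales with bounded increments gives $|S_t|/t\to1/3$.
\end{proof}

The presence of a non-amenable subgraph does not by itself produce a transient regime.

\begin{lemma}\label{lem:rays}
Attach an infinite ray to each vertex of the binary tree. On the resulting tree, the frog model is recurrent for every $\lambda>0$.
\end{lemma}

\begin{proof}
Fix a non-root vertex $x$ of the binary tree, and label its ray $1,2,\dots$. With probability $1-e^{-\lambda/4}$, some frog at $x$ takes its first step to $1$. For each $k\ge1$, with probability $1-e^{-\lambda k/2}$, some frog starting in $\{1,\dots,k\}$ reaches $k+1$ before $x$. By the Harris inequality, all these events hold together with positive probability. They are independent for different $x$ and independent of the initial frog, which visits infinitely many $x$. So almost surely some ray is entirely visited. Almost surely every ray has infinitely many frogs whose trajectories hit the root, since each of its frogs reaches the base of the ray.
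\end{proof}

\subsection{Further questions}

For fixed $\Delta$ and small $\lambda$, our proof allows $K_0=\lceil\lambda^{-2}\rceil$, and so gives $h\ge\exp(-\lambda^{-C})$. In the other direction, the transient regime of \cite{MR} extends to densities of order $\Phi(G)^2$.

\begin{question}
Can $h$ in Theorem \ref{th:main} be taken to be a power of $\lambda$ when $\lambda$ is small?
\end{question}

Having no non-amenable subgraph is a coarse property of a graph, but it does not decide the existence of a transient regime in every case.

\begin{question}
Among graphs of bounded degree, is the existence of a transient regime invariant under rough isometries?
\end{question}

\appendix
\section{Random walk and subgraph estimates}

Here $G$ is infinite and connected, with degrees at most $\Delta$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}[(a)]
\item If $\Gamma$ is a set of paths of length $t$ that end at $x$, then
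\[
\sum_z\Prob_z\big((S_0,\dots,S_t)\in\Gamma\big)\le\Delta\,\Prob_x\big((S_t,\dots,S_0)\in\Gamma\big).
\]
In particular, $\sum_z\Prob_z(S_t=x)\le\Delta$.
\item From any starting vertex, the expected time to visit $k$ distinct vertices is at most $\Delta k^3/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability of a path multiplied by the degree of its first vertex is unchanged by reversal, which gives (a). For (b), let $F$ be a set of $i$ vertices. The expected number of visits to $y\in F$ before leaving $F$ is at most $\deg(y)$ times the effective resistance from $y$ to $V\setminus F$. This is at most $\Delta i$, so the expected exit time from $F$ is at most $\Delta i^2$. Now sum over $i<k$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cF$ be a graph whose vertex set is a subset of $V$. Suppose that $\Phi(\cF)\ge\varepsilon$ for some $\varepsilon\in(0,1]$, and that the endpoints of each edge of $\cF$ are within distance $\ell$ in $G$. For each edge of $\cF$ choose a geodesic in $G$ between its endpoints, and let $H$ be the union of these geodesics. Then $\Phi(H)\ge\varepsilon/(2N^3)$, where $N=\Delta^{\ell+1}$.
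\end{lemma}

\begin{proof}
Balls of radius $\ell$ in $G$ have at most $N$ vertices. Let $F$ be a finite set of vertices of $H$ with $b$ boundary edges in $H$, and let $F'$ be the set of vertices of $\cF$ in $F$. Following its geodesic shows that each vertex of $F$ is within distance $\ell$ either of $F'$ or of the inner endpoint of a boundary edge. So $|F|\le N(|F'|+b)$. The geodesic of each edge of $\cF$ leaving $F'$ contains a boundary edge of $F$, and each edge of $H$ lies on at most $N^2$ geodesics. So $\varepsilon|F'|\le N^2b$. Together these bounds give $|F|\le2N^3b/\varepsilon$.
\end{proof}

\end{document}
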